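\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Lie}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\gl}{\mathfrak{gl}}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\it #1:} }
 {\hfill\rule{2.3mm}{2.3mm}\par\medskip}

\begin{document}

\title{\bf A necessary and sufficient condition for the stability
of higher order singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which $k$-jets force a singular point of order $k$ of a Poisson
structure or a Lie algebroid to be stable: every deformation of the
$k$-homogeneous part by terms of lower degree must be a translation.
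Stability then holds in the $C^k$-topology, which is optimal for Poisson
structures. The criterion of Dufour and Wade, proved by them in the
$C^{2k}$-topology, is the linearization of this condition. We show that their
criterion is not necessary for any $k\ge2$; in fact, every real cone cut out
by quadrics occurs as the space of lower degree deformations modulo
translations. We end with an application to compact leaves of Dirac manifolds.
\end{abstract}

\section{Introduction and main results}

All manifolds and tensors are smooth, and the $C^s$-topology is the
compact-open one. The {\sl order} of a tensor at a point is the lowest degree
occurring in its Taylor expansion there. A point $m$ at which a Poisson
structure $\pi$ has order $k\ge1$ is a {\sl singularity of order $k$}. It is
{\sl $k$-stable} if, given a neighborhood $\Omega$ of $m$, all Poisson
structures close enough to $\pi$ have a singularity of order $k$ in $\Omega$.

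The terms of degree $k$ at $m$ form a Poisson structure $P$ on
$V=T_mM\simeq\R^n$, the {\sl $k$-homogeneous part} of $\pi$. Let $\V_j^{(s)}$
be the space of $j$-vector fields on $V$ whose coefficients are homogeneous
polynomials of degree $s$. We write $H^{2,s}(P)$ for the cohomology of
$$\V_1^{(s-k+1)}\xrightarrow{[P,\cdot]}\V_2^{(s)}
\xrightarrow{[P,\cdot]}\V_3^{(s+k-1)},$$
where the bracket is the Schouten bracket. The only coboundaries of degree
$s<k$ are the derivatives $\partial_aP$, $a\in V$, which have degree $k-1$.
Our starting point is the following theorem of Dufour and Wade.

\begin{thm}\label{DW}{\rm(\cite{DW06})}
If $H^{2,s}(P)=0$ for $s=0,\dots,k-1$, then $m$ is $k$-stable in the
$C^{2k}$-topology.
\end{thm}

The case $k=1$ is due to Crainic and Fernandes \cite{CF05}, who also proved a
converse: the cohomology vanishes if every singularity with linear part $P$ is
stable. Theorem \ref{DW} has antecedents for integrable 1-forms \cite{CN82};
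for a class of singularities of order 2 in dimension 3, Lins Neto \cite{L77}
already worked in the $C^2$-topology. Singh \cite{Si22} has since derived the
results of \cite{DW06} from a general theorem on differential graded Lie
algebras, and extended them to other structures. His hypothesis is again a
sufficient cohomological condition, which for $\pi=P$ is that of
Theorem \ref{DW}. To our knowledge, no converse was known for $k\ge2$.

\medskip
The exact condition turns out to be nonlinear. A {\sl tail} of $P$ is a
polynomial bivector field $w$ of degree $<k$ such that $P+w$ is Poisson.
Translations of $V$ act on the structures $P+w$, hence on tails. We call $P$
{\sl translation-rigid} if its only tails are the obvious ones,
$$w(z)=P(z+a)-P(z),\qquad a\in V.$$
This is a condition on the real solutions of finitely many quadratic equations.

We also need a scale-invariant form of stability. Take a chart centered at $m$
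and let $B_r$ be the closed ball of radius $r$. We call $m$ {\sl uniformly
$k$-stable} if there is $\varepsilon>0$ such that, for all small $r$, every
Poisson structure $\Lambda$ on $B_r$ with
$|\partial^\alpha(\Lambda-\pi)|\le\varepsilon r^{k-|\alpha|}$ for
$|\alpha|\le k$ has a singularity of order $k$ in $B_r$.

\begin{thm}\label{main}
Let $P\neq0$ be a $k$-homogeneous Poisson structure, $k\ge1$. The following
are equivalent:
\begin{itemize}
\item[(a)] $P$ is translation-rigid;
\item[(b)] every singularity of order $k$ with $k$-homogeneous part $P$ is
$k$-stable in the $C^k$-topology;
\item[(c)] the origin is a $k$-stable singularity of $P$ itself in the
$C^\infty$-topology.
\end{itemize}
Moreover, a singularity of order $k$ of a given Poisson structure is uniformly
$k$-stable if and only if its $k$-homogeneous part is translation-rigid.
\end{thm}

We turn to Lie algebroids. As in \cite{DW06}, a Lie algebroid structure on
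$F\to M$ is identified with a fiber-wise linear Poisson structure on $F^*$,
locally
$$\Pi=\sum f_{ij}^l(x)\,y_l\,\partial_{y_i}\wedge\partial_{y_j}
+\sum g_{ij}(x)\,\partial_{y_i}\wedge\partial_{x_j}.$$
The topologies are those of bivector fields on $F^*$, and the order and
homogeneous part at $m\in M$ are those of $\Pi$ at $0_m$. In all the
definitions above we now allow only fiber-wise linear multivector fields,
singular points on the zero section, and translations of the base. Then
$H^{2,s}$ is the homogeneous part of the deformation cohomology of Crainic and
Moerdijk \cite{CM08}, and Theorem \ref{DW} remains true \cite{DW06}.

\begin{thm}\label{algebroid}
With these conventions, Theorem \ref{main} holds for Lie algebroids.
\end{thm}

It is natural to ask whether translation-rigidity is just the hypothesis of
Theorem \ref{DW} in another form, as it is for $k=1$. It is not.

\begin{thm}\label{universal}
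Let $k\ge2$ and let $q:\R^h\to\R^l$ be any homogeneous quadratic map
$(h,l\ge1)$. There is a $k$-homogeneous Poisson structure $P$, and a linear
family of cocycles $v(t)$, $t\in\R^h$, such that:
\begin{itemize}
\item[(i)] $t\mapsto v(t)$ induces an isomorphism
$\R^h\simeq\bigoplus_{s<k}H^{2,s}(P)$;
\item[(ii)] $v(t)$ is a tail if and only if $q(t)=0$, and every tail is a
translate of exactly one $v(t)$.
\end{itemize}
The same statement holds for Lie algebroids.
\end{thm}

Taking $q(t)=|t|^2$ gives, for every $k\ge2$, $k$-stable singularities whose
cohomology has any prescribed positive dimension. Theorem \ref{universal} is
in the spirit of Vakil's ``Murphy's law'' \cite{V06}, though the proof is
unrelated. Our last result shows that the topology in Theorem \ref{main}
cannot be weakened, even under the hypothesis of Theorem \ref{DW}.

\begin{thm}\label{sharp}
For every $k\ge1$ there is a $k$-homogeneous Poisson structure $P$, with
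$H^{2,s}(P)=0$ for all $s<k$, which is the limit in every H\"older topology
$C^{k-1,\theta}$, $\theta<1$, of Poisson structures having order $<k$ at every
point.
\end{thm}

Theorems \ref{main} and \ref{algebroid} are proved in Section \ref{proofs}.
The examples of Section \ref{examples} prove Theorems \ref{universal} and
\ref{sharp}. Compact leaves are treated in Section \ref{leaves}.

\section{Proofs of the main theorems}\label{proofs}

We locate the candidate singular point with a slice, as in \cite{DW06}. To
show that it is singular, we replace their use of the implicit function
theorem by a blow-up. Normalizing a small defect and passing to the limit is
the idea behind Thurston's stability theorem \cite{T74}. Here the limit is a
tail, that is, an analogue of a deformation of negative weight in Pinkham's
sense \cite{P74}.

Let $\Lambda_p^{(s)}\in\V_2^{(s)}$ denote the term of degree $s$ in the Taylor
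expansion of $\Lambda$ at $p$. Then $P_p^{(k-1)}=\partial_pP$. Put
$$Z=Z(P)=\{a\in V:\partial_aP=0\},\qquad C=Z^\perp .$$
Translations in $Z$ preserve $P$, and $Z$ is the set of points where $P$ has
order $k$. Since $a\mapsto\partial_aP$ is injective on $C$, we can fix a
linear map
$$\ell:\V_2^{(k-1)}\to C\qquad\text{with}\qquad
\ell(\partial_aP)=\mathrm{pr}_C(a).$$
A tail $w=w_0+\dots+w_{k-1}$ is {\sl normalized} if $\ell(w_{k-1})=0$.
Translation by $a$ adds $\partial_aP$ to $w_{k-1}$. So every tail has a
normalized translate, and $P(\cdot+a)-P$ is normalized only when $a\in Z$, in
which case it is zero. Therefore {\it $P$ is translation-rigid if and only if
its only normalized tail is $0$.}

\begin{rmk}\rm
{\bf a)} The highest nonzero component $w_s$ of a tail is a cocycle, because
$2[P,w_s]$ is the part of degree $k+s-1$ of $[P+w,P+w]$. If $w$ is normalized,
$w_s$ is not a coboundary. Hence Theorem \ref{main} contains
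Theorem \ref{DW}.

\smallskip\noindent
{\bf b)} Every constant cocycle is a tail, so translation-rigidity implies
$H^{2,0}(P)=0$. For $k=1$ we recover the converse of Crainic and Fernandes.

\smallskip\noindent
{\bf c)} Remark 2.1(b) of the arXiv version of \cite{DW06} offers
$xy\,\partial_x\wedge\partial_y$ as a 2-stable singularity with
$H^{2,0}\ne0$. This example is not 2-stable: for $\varepsilon\neq0$ the zeros
of $(xy+\varepsilon)\partial_x\wedge\partial_y$ all have order 1.
\end{rmk}

Below, $\|\cdot\|$ is the $C^k$-norm on $B_1$.

\begin{lemma}\label{gap}
Let $P$ be translation-rigid. There is $\varepsilon>0$ with the following
property. If $\Lambda$ is a Poisson structure on $B_1$ with
$\|\Lambda-P\|\le\varepsilon$, and $p\in B_{1/2}$ satisfies
$\ell(\Lambda_p^{(k-1)})=0$, then the $(k-1)$-jet of $\Lambda$ at $p$ is zero.
\end{lemma}

\begin{pf}
Otherwise there are Poisson structures $\Lambda_j\to P$ and points $p_j\to p$
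in $B_{1/2}$ such that $\ell((\Lambda_j)_{p_j}^{(k-1)})=0$ and
$$t_j:=\max_{s<k}\big|(\Lambda_j)^{(s)}_{p_j}\big|^{1/(k-s)}>0 .$$
In the limit $\ell(\partial_pP)=0$, so $p\in Z$. Thus $P$ has order $k$ at
$p$, and $t_j\to0$. Viewing bivector fields as maps to $\bigwedge^2V$, set
$$\widetilde\Lambda_j(z)=t_j^{-k}\Lambda_j(p_j+t_jz),\qquad |z|\le 1/(2t_j).$$
This is a constant multiple of an affine pull-back of $\Lambda_j$, so it is
Poisson.

The derivatives of order $k$ of $\widetilde\Lambda_j$ are those of $\Lambda_j$
at $p_j+t_jz$. They converge uniformly to those of $P$, which are constant.
The Taylor terms of degree $s<k$ at the origin are
$t_j^{s-k}(\Lambda_j)^{(s)}_{p_j}$, and the largest of their norms is 1. Along
a subsequence they converge to the components of some $w\ne0$ with
$\ell(w_{k-1})=0$. By Taylor's formula, $\widetilde\Lambda_j\to P+w$ in $C^k$
on compact sets. Since $k\ge1$, the Jacobi identity passes to the limit. So
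$w$ is a nonzero normalized tail, a contradiction.
\end{pf}

\begin{lemma}\label{graph}
Let $P$ be translation-rigid and
$D=\{u+c:\ u\in Z,\ c\in C,\ |u|,|c|\le\frac14\}$. There is $\varepsilon>0$
such that, for every Poisson structure $\Lambda$ on $B_1$ with
$\|\Lambda-P\|\le\varepsilon$, the singularities of order $k$ of $\Lambda$ in
$D$ form the graph of a smooth map $\gamma:Z\cap B_{1/4}\to C\cap B_{1/8}$.
\end{lemma}

\begin{pf}
For small $\varepsilon$ we have $\Lambda^{(k)}_p\ne0$ for all $p$. By
Lemma \ref{gap}, $u+c\in D$ is then a singularity of order $k$ if and only if
$\ell(\Lambda_{u+c}^{(k-1)})=0$. As $\ell(P_{u+c}^{(k-1)})=c$, this equation
reads
$$c=-\ell\big((\Lambda-P)^{(k-1)}_{u+c}\big).$$
The right side has $C^1$-norm $O(\varepsilon)$. For small $\varepsilon$ and
fixed $u$, it is a contraction of $C\cap B_{1/4}$ with values in $B_{1/8}$.
Its unique fixed point $\gamma(u)$ is smooth in $u$, and in any parameters, by
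the implicit function theorem.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Let $\pi$ have a singularity of order $k$ at the origin of a chart, with
homogeneous part $P$. Write $\Lambda_{[r]}(z)=r^{-k}\Lambda(rz)$. Then
$\|\pi_{[r]}-P\|=O(r)$, and the inequalities in the definition of uniform
stability say that $\|\Lambda_{[r]}-\pi_{[r]}\|\le\varepsilon$.

Suppose that $P$ is translation-rigid, and take $\varepsilon$ from
Lemma \ref{graph}. If $r$ is small and
$\|\Lambda_{[r]}-\pi_{[r]}\|\le\varepsilon/2$, the lemma applies to
$\Lambda_{[r]}$, so $\Lambda$ has a singularity of order $k$ in $B_r$. This is
uniform stability. Fixing $r$ with $B_r\subset\Omega$ gives (b), and (b)
clearly implies (c).

Suppose now that $w$ is a tail such that $P+w$ is not a translate of $P$. The
Poisson structures
$$P^t=(P+w)_{[1/t]}=P+t\,w_{k-1}+\dots+t^kw_0,\qquad t>0,$$
tend to $P$ in the $C^\infty$-topology as $t\to0$. If $P^t$ had order $k$ at a
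point $p$, we would have $P^t(z)=P(z-p)$, hence $(P+w)(z)=P(z-p/t)$. So $P^t$
has no singularity of order $k$, and (c) fails. Finally $(P^{tr})_{[r]}=P^t$,
and $\|P^t-\pi_{[r]}\|=O(t+r)$. The structures $P^{tr}$ on $B_r$ therefore
show that the singularity of $\pi$ is not uniformly $k$-stable.
\end{pf}

\begin{pf}[Proof of Theorem \ref{algebroid}]
Trivialize $F^*$ near $m$ as $V=V_0\times V_1$, with base $V_0$. Fiber-wise
linearity is preserved by translations in $V_0$, by dilations of $V$ centered
on $V_0$, by limits, and by taking Taylor terms at points of $V_0$. Define $Z$
and $C$ inside $V_0$, and take all points $a,p,p_j$ in $V_0$. The preceding
arguments use only the operations just listed, so they apply word for word.
\end{pf}

\begin{rmk}\rm
For a single $\pi$ whose homogeneous part is not translation-rigid, ordinary
stability cannot in general be decided from the Taylor series. Consider the
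Poisson structure on $\R^3$ corresponding to the 1-form $d(x^2+y^2+g(z))$. If
$g=0$, adding $\varepsilon\,dz$ removes all zeros. If $g=e^{-1/z^2}$, the
origin is an isolated zero of index 1, hence 1-stable. This is why
Theorem \ref{main} is stated for a $k$-jet, or for uniform stability.
\end{rmk}

\section{Examples}\label{examples}

\subsection{Preliminaries}

We shall often use Saito's division lemma \cite{Sa76}, in this form. {\it Let
$\omega_1,\dots,\omega_j$ belong to a free module of finite rank over a real
polynomial ring, and suppose that the complex zero set of
$\omega_1\wedge\dots\wedge\omega_j$ has codimension $>p$. If $\omega$ has
exterior degree $p$ and $\omega\wedge\omega_1\wedge\dots\wedge\omega_j=0$,
then $\omega=\sum\omega_i\wedge\beta_i$.} If the data are homogeneous for some
grading, the $\beta_i$ can be chosen homogeneous.

For vector fields $L,X$ and a bivector field $v$ we have
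\begin{equation}\label{wedge}
[L\wedge X,v]=L\wedge\Lie_Xv-X\wedge\Lie_Lv .
\end{equation}
In particular $L\wedge X$ is Poisson whenever $[L,X]$ is a multiple of $X$. We
identify an endomorphism $L$ with the linear vector field $z\mapsto Lz$.

\begin{lemma}\label{reduction}
Let $P$ be a $k$-homogeneous Poisson structure or Lie algebroid with $Z(P)=0$.
Let $t\mapsto v(t)$ be an injective linear map from $\R^h$ to the cocycles of
some degree $s_0<k$. Assume that:
\begin{itemize}
\item the space of cocycles of degree $<k$ is
$\{\partial_aP\}\oplus\{v(t)\}$;
\item $[v(t),v(t)]$ is zero if $q(t)=0$, and is not a coboundary if
$q(t)\ne0$.
\end{itemize}
Then (i) and (ii) of Theorem \ref{universal} hold.
\end{lemma}

\begin{pf}
Only (ii) needs proof. Let $w$ be a tail. Since $w_{k-1}$ is a cocycle, a
translation removes its component along $\{\partial_aP\}$. The highest nonzero
component of $w$ is a cocycle, so now $w=v(t)+u$ with $\deg u<s_0$. In degree
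$2s_0-1$, the Jacobi identity reads $[v(t),v(t)]+2[P,u_{2s_0-k}]=0$. Hence
$q(t)=0$, and $P+v(t)$ is Poisson. What remains of the Jacobi identity is
$$2[P,u]+2[v(t),u]+[u,u]=0 .$$
If $u\neq0$, its highest component would be a nonzero cocycle of degree
$<s_0$, and there is none. So $w=v(t)$. Finally, if translation by $a$ takes
$v(t)$ to $v(t')$, the terms of degree $k-1$ give $\partial_aP=0$, so $a=0$.
\end{pf}

The map $q$ will be encoded in a graded algebra
$\A=\A_{-1}\oplus\A_0\oplus\A_1\oplus\A_2$, where
$$\A_{-1}=(\R^2)^*,\quad \A_0=\R1,\quad \A_1=\R^2\otimes\R^h,\quad
\A_2=\textstyle\bigwedge^2\R^2\otimes\R^l .$$
The element 1 is the unit. Writing $q(t,t')$ for the polarization of $q$, we
put
$$(e\otimes t)(e'\otimes t')=(e\wedge e')\otimes q(t,t').$$
All other products of elements of nonzero degree vanish. Triple products of
such elements vanish, so $\A$ is associative. The Lie algebra $\gl_2$ acts by
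derivations, and its identity element acts on $\A_j$ by $j$. Let $e_1,e_2$ be
the standard basis of $\R^2$ and $e^1,e^2$ its dual basis. The $e^i$ are
central, and
\begin{equation}\label{comm}
[e_1\otimes t,e_2\otimes t]=2\,(e_1\wedge e_2)\otimes q(t).
\end{equation}
On a left $\A$-module, $\widehat a$ denotes the linear vector field
$u\mapsto au$.

\subsection{Singularities of order $k\ge3$ for Poisson structures}

Let $I$ be the Euler vector field of $V$, and $X$ a homogeneous vector field
of degree $d=k-1$. Then $P=I\wedge X$ is a $k$-homogeneous Poisson structure.
If $v$ has degree $s$ and $A$ is a vector field of degree $s-1$,
(\ref{wedge}) gives
\begin{equation}\label{euler}
[P,v]=I\wedge\Lie_Xv-(s-2)X\wedge v,\qquad
[P,I\wedge A]=(s-k)\,I\wedge X\wedge A .
\end{equation}

\begin{lemma}\label{division}
Let $k\ge2$, and suppose that the complex zero set of $P=I\wedge X$ has
codimension $\ge3$. Then $Z(P)=0$, and $H^{2,s}(P)=0$ for all $s<k$ with
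$s\ne2$.
\end{lemma}

\begin{pf}
We have $\partial_bP=b\wedge X+I\wedge\partial_bX$. If this is zero, then
$I\wedge X\wedge b=0$, and $b=0$ by division.

Let $v$ be a cocycle of degree $s<k$, $s\ne2$. By (\ref{euler}),
$I\wedge X\wedge v=0$, so $v=I\wedge A+X\wedge b$. Here $b$ is constant, and
zero unless $s=k-1$. After adding $\partial_bP$ we may assume $v=I\wedge A$.
Then $I\wedge X\wedge A=0$ by (\ref{euler}). As $\deg A<d$, division shows
that $A$ is a multiple of $I$. Thus $v=0$.
\end{pf}

It remains to control the quadratic cocycles. Write $V=U\oplus W$, with
variables $(x,y)$, where $W$ has a basis $f_1,\dots,f_N$, $N\ge4$. Let
$d\ge2$. For a homogeneous vector field $Y$ of degree $d$ on $W$, put
$\Phi=\{p\in W_\C\setminus0:\ Y(p)=p\}$.

\begin{lemma}\label{Y}
There is a real $Y$ with the following properties.
\begin{itemize}
\item[(1)] $\Phi$ is finite, and the complex zero set of $y\wedge Y(y)$ is the
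union of the lines $\C p$, $p\in\Phi$.
\item[(2)] For $p\in\Phi$, the eigenvalues $\mu_i$ of $DY(p)-1$ on
$W_\C/\C p$ satisfy $\mu_i\ne0$, and $\mu_i+\mu_j\ne0$ for $i\ne j$.
\item[(3)] No nonzero quadratic form vanishes on $\Phi$. The vectors
$(p_a^{d-1})_a$, $p\in\Phi$, span $\C^N$, and each has $\sum_ap_a^{d-1}\ne0$.
\item[(4)] If $v:W\to\bigwedge^2V$ is quadratic and $p\wedge v(p)=0$ on
$\Phi$, then $y\wedge v(y)=y\wedge Y(y)\wedge\beta$ for some $\beta\in V$,
with $\beta=0$ if $d>2$.
\end{itemize}
\end{lemma}

\begin{pf}
Start with $Y_0=\sum y_a^df_a$. The coordinates of its fixed points are $0$ or
$(d-1)$-th roots of unity, and there $DY_0-1$ has eigenvalues $-1$ or $d-1$.
Also $Y_0$ has no nonzero complex zero. So for $Y$ near $Y_0$ the set $\Phi$
moves continuously, (1) holds, and $\mu_i\neq0$. Property (3) is open, and it
holds for $Y_0$, whose fixed points include the $f_a$ and the $f_a+f_b$.

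We check (4) for $Y_0$. The set $\Phi$ meets $d+1$ lines of each coordinate
plane and contains the points $f_a+f_b+f_c$. Hence a cubic form vanishing on
$\Phi$ is zero if $d>2$, and is a combination of the $y_ay_b(y_b-y_a)$ if
$d=2$. In the latter case write
$$y\wedge v(y)=\sum_{a<b}y_ay_b(y_b-y_a)\Psi_{ab},\qquad
\Psi_{ba}=-\Psi_{ab},$$
and wedge with $y$. The coefficients of $y_a^3y_b$ give
$\Psi_{ab}=f_a\wedge f_b\wedge\beta_{ab}$, with $\beta_{ab}=\beta_{ba}$. Those
of $y_a^2y_by_c$ give $\beta_{ab}\equiv\beta_{ac}$ modulo $f_a,f_b,f_c$. So
each coordinate of $\beta_{ab}$, other than the $a$-th and $b$-th, is
independent of the pair $\{a,b\}$. We may thus take all $\beta_{ab}$ equal to
one vector $\beta$, which is (4).

Property (4) describes the kernel of evaluation on $\Phi$, in the fixed space
of cubic maps $y\wedge v(y)$. The dimension of this kernel cannot increase
under a small perturbation, and for $d=2$ it always contains the maps
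$y\wedge Y\wedge\beta$. So (4) holds near $Y_0$.

Finally, the complex pairs $(Y,\C p)$ with $Y(p)=\lambda p$ for some $\lambda$
form a vector bundle over $\mathbb P(W_\C)$. It is irreducible and has the
dimension of the space of all $Y$. The pairs for which $DY(p)-\lambda$ acts
non-invertibly, as a derivation, on $\bigwedge^2(W_\C/\C p)$ form an algebraic
subset. This subset is proper because it omits $(Y_0,\C f_1)$. Its projection
therefore lies in a proper algebraic subset, which some real $Y$ arbitrarily
near $Y_0$ avoids.
\end{pf}

Fix such a $Y$, and endomorphisms $L_1,\dots,L_N$ of $U$. Let $\K$ be the
space of quadratic bivector fields on $U$ invariant under every $L_a$,
regarded as fields on $V$. Let $I_U$ be the Euler field of $U$, and set
\begin{equation}\label{X}
X=Y+\sum_ay_a^{d-1}(\sigma I_U+\varepsilon L_a)+R,
\end{equation}
where $R$ is any homogeneous field of degree $d$ vanishing to second order
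along $W$. We need $R\neq 0$ only in Section \ref{lowreg}.

For $p\in\Phi$, the operator $S_p=DX(p)-1$ acts on
$V_\C/\C p=U_\C\oplus W_\C/\C p$ and preserves both summands. Its eigenvalues
are the $\mu_i$ on the second summand, and numbers
$\nu_j=\sigma\sum p_a^{d-1}-1+O(\varepsilon)$ on the first. Choose $\sigma$
large, then $\varepsilon>0$ small. By (2) and (3), the action of $S_p$ on
tensors by derivations then satisfies:
\begin{itemize}
\item[(N0)] it is invertible on $\bigwedge^2(V_\C/\C p)$;
\item[(N1)] its spectra on $U_\C$ and on $\bigwedge^2(V_\C/\C p)$ are disjoint;
\item[(N2)] its spectra on $\mathrm{Sym}^2U_\C$ and on
$\bigwedge^2(V_\C/\C p)/\bigwedge^2U_\C$ are disjoint.
\end{itemize}

\begin{lemma}\label{quadratic}
For $X$ as in (\ref{X}), Lemma \ref{division} applies to $P=I\wedge X$, and
each quadratic cocycle is uniquely the sum of a coboundary and an element of
$\K$. If $R=0$, all elements of $\K$ are cocycles.
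\end{lemma}

\begin{pf}
For fixed $x$, the $\bigwedge^2W$-component of $P$ is a polynomial in $y$ with
leading part $y\wedge Y(y)$. By (1) its zero set has finitely many points at
infinity, hence dimension $\le1$. So the zero set of $P$ has codimension
$\ge N-1\ge3$.

A quadratic $v$ is a cocycle if and only if
\begin{equation}\label{coc}
z\wedge\Lie_Xv(z)=0,\qquad\text{where}\quad
\Lie_Xv(z)=Dv(z)X(z)-DX(z)\cdot v(z).
\end{equation}
If $R=0$, then $\Lie_Xv=0$ for $v\in\K$, which proves the last assertion. On
$W$ we have $y\wedge\partial_\beta P(y)=-y\wedge Y(y)\wedge\beta$, which is
nonzero for $\beta\neq0$, while elements of $\K$ vanish on $W$. This gives
uniqueness. Now let $v$ be any quadratic cocycle. We examine its terms of
degree 0, 1 and 2 in $x$.

\smallskip
{\it Degree 0.} At $p\in\Phi$ we have $\Lie_Xv(p)=-S_pv(p)$. So
$p\wedge v(p)=0$ by (N0). By (4), after adding a coboundary if $d=2$, we have
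$y\wedge v(y)=0$ on $W$. Hence $v(y)=y\wedge Ay$ for a linear map $A:W\to V$.
The field $v-I\wedge A$ vanishes on $W$. So does its Lie derivative along $X$,
since $X$ is tangent to $W$. By (\ref{euler}), $y\wedge Y(y)\wedge Ay=0$. As
$d\ge2$, division shows that $Ay$ is a multiple of $y$. Thus $v$ vanishes on
$W$.

\smallskip
{\it Degree 1.} Now $v=v_1(x,y)+v_2(x)$, with $v_1$ bilinear. At $z=p+x$, the
terms of (\ref{coc}) linear in $x$ give
$$v_1(S_px,p)\equiv S_pv_1(x,p)\pmod p .$$
By (N1), $p\wedge v_1(x,p)=0$ for all $p\in\Phi$. By (3),
$y\wedge v_1(x,y)=0$ identically, so $v_1=y\wedge Bx$ with $B:U\to V$ linear.
Then $v-I\wedge B$ and its Lie derivative vanish to second order along $W$. By
(\ref{euler}), $y\wedge Y(y)\wedge Bx=0$, so $B=0$.

\smallskip
{\it Degree 2.} Now $v=v_2(x)$. The terms of (\ref{coc}) quadratic in $x$ at
$z=p+x$ give
$$Dv_2(x)S_px\equiv S_pv_2(x)\pmod p .$$
By (N2), $v_2$ agrees with its $\bigwedge^2U$-component modulo each
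$p\in\Phi$. The set $\Phi$ spans $W_\C$, and a bivector divisible by three
independent vectors is zero. So $v_2$ takes values in $\bigwedge^2U$, and it
is invariant under each $S_p|_{U_\C}$. Since $I_U$ preserves all quadratic
bivector fields on $U$, $v_2$ is invariant under each $\sum p_a^{d-1}L_a$. By
(3), $v_2\in\K$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{universal} for Poisson structures, $k\ge3$]
Let $U$ be the free left $\A$-module on $u_1,u_2$, with $\gl_2$ acting on the
coefficients. Let the $L_a$ span $\mathrm{End}_\A(U)+\gl_2$, and take $R=0$.
We compute $\K$ by the usual Schur--Weyl argument.

The polarization of $v\in\K$ is a map
$U\otimes U\to\bigwedge^2U\subset U\otimes U$. It commutes with
$\Delta g=g\otimes1+1\otimes g$ for $g\in\mathrm{End}_\A(U)$, hence with
$$g\otimes g'+g'\otimes g=\Delta g\,\Delta g'-\Delta(gg').$$
Take for $g,g'$ the projections onto $\A u_1$ and $\A u_2$. This shows that
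$v(u_1,u_2)=\sum a_iu_1\wedge b_iu_2$ with $a_i,b_i\in\A$. Next take
$g:(u_1,u_2)\mapsto(u,0)$ and $g':(u_1,u_2)\mapsto(0,u)$. This gives
$v(u,u)=\sum a_iu\wedge b_iu$, that is, $v=\sum\widehat a_i\wedge\widehat b_i$.

Conversely, such fields are $\mathrm{End}_\A(U)$-invariant. Evaluation at
$u_1$ identifies them, $\gl_2$-equivariantly, with $\bigwedge^2\A$. The part
of degree zero of $\bigwedge^2\A$ is $\A_1\otimes\A_{-1}$. Taking
$\gl_2$-invariants, we find that $\K\simeq\R^h$ consists of the fields
$$v(t)=\widehat{e_1\otimes t}\wedge\widehat{e^1}
+\widehat{e_2\otimes t}\wedge\widehat{e^2}.$$
By (\ref{wedge}) and (\ref{comm}),
$[v(t),v(t)]=\pm4\,\widehat c\wedge\widehat{e^1}\wedge\widehat{e^2}$, where
$c=(e_1\wedge e_2)\otimes q(t)$. If $q(t)\ne0$, then $1,c,e^1,e^2$ are
independent, so $I\wedge[v(t),v(t)]$ is nonzero at $u_1$. On the other hand
$X$ vanishes on $U$, so by (\ref{euler}) $I\wedge[P,w]$ vanishes on $U$ for
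every polynomial bivector field $w$. Thus $[v(t),v(t)]$ is not a coboundary.
Lemmas \ref{division} and \ref{quadratic} supply the other hypotheses of
Lemma \ref{reduction}.
\end{pf}

\subsection{Singularities of order 2 for Poisson structures}

This example and the next use the same linear algebra. Put $\delta=k+3$ and
$U=\A\oplus\A$, with the degrees of the second copy raised by $\delta$. Let
$T$ be another copy of $(\R^2)^*$, with basis $\eta^1,\eta^2$ dual to
$e_1,e_2$. Let $L_1,\dots,L_N$ be the following operators on $U\oplus T$:
\begin{itemize}
\item a basis of $\gl_2$, acting naturally;
\item $(u,u')\mapsto(u',0)$ on $U$, and zero on $T$;
\item $(u,u')\mapsto(0,ub)$ on $U$, and zero on $T$, for $b$ in a basis of
$\A_1$.
\end{itemize}
Their degrees $j_a$ are $0$, $-\delta$ and $\delta+1$ respectively. No
difference $j_a-j_b$ equals $1$ or $k-1$.

\begin{lemma}\label{linear}
Let $M_1,M_2$ be endomorphisms of $U$ of degree 1. The tensor
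$\sum M_i\otimes\eta^i$ is annihilated by all the $L_a$ if and only if
$M_i=\widehat{e_i\otimes t}$, $i=1,2$, for some $t\in\R^h$.
\end{lemma}

\begin{pf}
An endomorphism $M$ of degree 1 preserves both copies of $\A$, since
$\delta\ge5$. It commutes with the operators of the last two kinds if and only
if it is the same on both copies and $M(ub)=M(u)b$ for $b\in\A_1$. Taking
$u=1$, and then $u\in\A_{-1}$, we see that this means that $M$ is left
multiplication by $M(1)\in\A_1$. The $\gl_2$-invariants of $\A_1\otimes T$ are
the tensors $\sum(e_i\otimes t)\otimes\eta^i$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{universal} for Poisson structures, $k=2$]
Let $V=U\oplus T\oplus\langle f_0,\dots,f_N\rangle$, and let $y_a$ be the
coordinate dual to $f_a$. Put $j_0=0$. Give $U_j$ the bidegree $(j,1)$, give
$T$ the bidegree $(-1,0)$, and give $f_a$ the bidegree $(j_a,3)$. This grades
all polynomial multivector fields. Let $D_1,D_2$ be the two grading operators
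of $V$, and define
$$P=D_1\wedge D_2+f_0\wedge X,\qquad X=\sum_{a\ge1}y_aL_a .$$
Each summand is the wedge of two commuting fields, and the second has bidegree
zero. So $P$ is Poisson, and $[P,\cdot]$ preserves the bidegree $\chi$.

Suppose $\chi\ne0$. We claim that in this bidegree $b\mapsto\partial_bP$ is
injective, and that its image contains all cocycles of degree $\le1$. First
replace $P$ by $P_0=D_1\wedge D_2$. With $D_\chi=\chi_1D_2-\chi_2D_1$, we have
$$[P_0,v]=D_\chi\wedge v,\qquad\partial_bP_0=-D_\chi\wedge b .$$
The operator $D_\chi$ kills at most one $U_j$, so it has rank $\ge3$, and the
claim for $P_0$ follows by division. The claim is the exactness of a
finite-dimensional complex, so it persists for $P_0+\varepsilon f_0\wedge X$
with $\varepsilon\neq0$ small. Rescaling $f_0$ turns this structure into $P$
and preserves bidegrees.

In bidegree zero there are no nonzero constant vector or bivector fields. A
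linear bivector field whose second degree is zero is a combination of terms
$M\wedge\eta^i$, with $M$ an endomorphism of $U$, of $T$, or of
$\langle f_0,\dots,f_N\rangle$. For the first degree to vanish, $M$ must have
degree 1, which leaves only the first case. For $v=\sum M_i\wedge\eta^i$ we
have
$$[P,v]=f_0\wedge\sum y_a\Lie_{L_a}v .$$
By Lemma \ref{linear}, the cocycles of bidegree zero and degree $\le1$ are the
fields $v(t)=\sum\widehat{e_i\otimes t}\wedge\eta^i$. By (\ref{comm}),
$[v(t),v(t)]$ vanishes exactly when $q(t)=0$. Otherwise it is not a
coboundary, since a primitive could be taken constant and of bidegree zero.
Lemma \ref{reduction} applies.
\end{pf}

\begin{rmk}\rm
For rational $q$, this $P$ is rational and is computed from $q$ in polynomial
time. Given integers $a_i$, let the components of $q$ be the $t_i^2-t_1^2$ and
$(\sum a_it_i)^2$. The origin then fails to be 2-stable exactly when
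$\sum\pm a_i=0$ for some choice of signs. So recognizing the unstable
quadratic Poisson structures is NP-hard, whereas the hypothesis of
Theorem \ref{DW} is a rank computation.
\end{rmk}

\subsection{Singularities of order $k\ge2$ for Lie algebroids}

We use the standard identification of fiber-wise linear multivector fields on
$F^*$ with derivations of the algebra of forms $\Gamma(\bigwedge F^*)$, under
which the Schouten bracket becomes the graded commutator (see \cite{CM08}). A
bivector field of degree $s$ becomes a derivation raising the form degree by 1
and the polynomial degree by $s-1$. If $v$ is such a derivation, $\alpha$ is a
1-form, and $D$ is a derivation of form degree 0, then
\begin{equation}\label{der}
[\alpha D,v]=\alpha[D,v]+v(\alpha)D .
\end{equation}

\begin{pf}[Proof of Theorem \ref{universal} for Lie algebroids]
Take the base $U\times\R^N$, with coordinates $(x,y)$, and the trivial bundle
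with coframe $\eta^1,\eta^2,\xi^0,\dots,\xi^N$. Let $L_a$ act as a linear
vector field on $U$, by $-L_a|_T$ on the $\eta^i$, and by zero on the $y_b$
and $\xi^b$. Choose $\kappa,\sigma$ such that $1,\kappa,\sigma$ are linearly
independent over $\mathbb Q$. Let $D$ be the diagonal derivation with the
following weights, where $j_0=0$:
$$\text{coordinates on }U_j:\ \kappa-j,\qquad
y_a:\ \frac{\sigma-j_a}{k-1},\qquad \eta^i:\ -1,\qquad \xi^a:\ j_a-\sigma .$$
An endomorphism of $U$ of degree $j$ then has weight $j$. Put
$$P=\alpha D+\xi^0X,\qquad \alpha=\sum_{a\ge1}y_a^{k-1}\xi^a,\qquad
X=\sum_{a\ge1}y_a^{k-1}L_a .$$
Both $\alpha$ and $\xi^0X$ have weight zero, and $X(\alpha)=X(\xi^0)=0$. So
$[P,P]=0$ by (\ref{der}), and $P$ is a $k$-homogeneous Lie algebroid.

Fix a weight $\chi\ne0$. We claim that, in this weight, $b\mapsto[b,P]$ is a
bijection from constant vector fields on the base onto cocycles of degree
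$<k$. As in the previous proof, rescaling $\xi^0$ reduces the claim to
$P_0=\alpha D$. For $b$ of weight $\chi$,
$$[b,P_0]=b(\alpha)D-\chi\alpha b .$$
If this vanishes, applying it to $\eta^1$ gives $b(\alpha)=0$, and then $b=0$.

Let $v$ be a $P_0$-cocycle of weight $\chi$ and degree $s<k$, so that
$\chi\alpha v+v(\alpha)D=0$. Multiplying by $\alpha$ gives
$\alpha\,v(\alpha)=0$. The zero set of $\alpha$ has codimension $N\ge3$, so
$v(\alpha)=\alpha\beta$ by division. Thus $\alpha(\chi v+\beta D)=0$. Apply
this to each generator and divide again. Comparing polynomial degrees, we get
$\chi v+\beta D=\alpha b$, where $b$ is a constant field of weight $\chi$,
zero unless $s=k-1$. Therefore
$$v+\chi^{-2}[b,P_0]=\beta'D,$$
where $\beta'$ is a 1-form of polynomial degree $\le k-2$. Since
$D(\alpha)=0$, the cocycle equation for $\beta'D$ gives $\alpha\beta'=0$. So
$\beta'=0$ by division, which proves the claim.

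In weight zero there are no nonzero constant vector fields. A derivation of
form degree 1 and degree $s<k$ is a sum of monomials of the types
$$g\,\theta\,\partial_x,\quad g\,\theta\,\partial_y\quad(\deg g\le k-1),
\qquad g\,\theta\theta'\partial_{\theta''}\quad(\deg g\le k-2),$$
where the $\theta$'s belong to the coframe. Requiring the coefficients of
$\kappa$ and $\sigma$ in the weight to vanish leaves only
$$x\eta\,\partial_x,\qquad y_a\eta\,\partial_{y_b},\qquad
\eta\,\xi^a\partial_{\xi^b},\qquad\eta^1\eta^2\partial_\eta .$$
The last three have weights $-1+(j_b-j_a)/(k-1)$, $-1+j_a-j_b$ and $-1$, none
of which is zero. So in weight zero $v=\sum\eta^iM_i$, with $M_i$
endomorphisms of $U$ of degree 1. In particular $s=1$. By (\ref{der}),
$$[P,v]=\xi^0\sum y_a^{k-1}[L_a,v],\qquad
[v,v]=2\eta^1\eta^2[M_1,M_2].$$
By Lemma \ref{linear} the cocycles are the
$v(t)=\sum\eta^i\,\widehat{e_i\otimes t}$. By (\ref{comm}), $[v(t),v(t)]=0$
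exactly when $q(t)=0$. A primitive of $[v(t),v(t)]$ could be taken of weight
zero and degree $2-k\le0$, and so would vanish. Lemma \ref{reduction} applies.
\end{pf}

\subsection{Perturbations below the $C^k$-topology}\label{lowreg}

\begin{pf}[Proof of Theorem \ref{sharp}]
It suffices to find $P$ with vanishing cohomology and a Poisson structure
$\Lambda$, of order $<k$ everywhere, such that $\Lambda-P$ and its derivatives
are bounded. Indeed, the derivatives of order $j$ of $\Lambda_{[1/t]}-P$ are
then $O(t^{k-j})$, so its $C^{k-1,\theta}$-norm is $O(t^{1-\theta})$.

We obtain $\Lambda$ by a variant of Reeb's turbulization. Choose smooth
functions $\varphi_0,\varphi_1,\varphi_2,\varphi_3\ge0$ on $[0,\infty)$ which
are positive exactly on $[0,1)$, $[0,2)$, $(1,4)$, $(3,\infty)$ respectively.
We require $\varphi_0=\varphi_1=1$ near $0$, and $\varphi_3=1$ on
$[4,\infty)$.

\smallskip
{\it The case $k=1$.} Take $P=I\wedge\partial_{x_3}$ on $\R^3$. By
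(\ref{euler}), the constant cocycles are the
$b\wedge\partial_{x_3}=\partial_bP$, so $H^{2,0}(P)=0$. Contraction with a
suitable constant volume form takes $P$ to $x_1dx_2-x_2dx_1$. With
$\rho^2=x_1^2+x_2^2$, let $\Lambda$ correspond to
$$\varphi_1(\rho)\,dx_3+\varphi_2(\rho)\,d\rho
+\varphi_3(\rho)(x_1dx_2-x_2dx_1).$$
This form has no zero. It is integrable because $\varphi_1$ and $\varphi_3$
have disjoint supports.

\smallskip
{\it The case $k\ge2$: choice of $P$.} Let $V=U\oplus W$ with $U=\R^2$, and
let $J=x_1\partial_{x_2}-x_2\partial_{x_1}$. We take $P=I\wedge X$ with
$[J,X]=0$, as follows. For $k=2$, let $W=\R^2$ with rotation field $J'$, and
$X=J+2J'$. The complex zero set of $P$ consists of four lines, so the
cohomology vanishes by Lemma \ref{division}. For $k\ge3$, use (\ref{X}) with
$N=4$, all $L_a=J$, and $R=|x|^2y_1^{d-2}\partial_{y_1}$. Then $\K$ is spanned
by $I_U\wedge J$, and
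$$[P,I_U\wedge J]=-2I\wedge R\wedge J\ne0 .$$
So the cohomology vanishes by Lemmas \ref{division} and \ref{quadratic}.

\smallskip
{\it Construction of $\Lambda$.} Let $\rho=|z|$ and
$\bar X=X-\rho^{-2}\langle X,z\rangle I$ on $V\setminus0$. This field is
tangent to the spheres, commutes with $J$, and satisfies
$[I,\bar X]=(k-2)\bar X$. Define
$$\Lambda=\varphi_0(\rho)\,\partial_{x_1}\wedge\partial_{x_2}
+\varphi_1(\rho)\,I\wedge J+\varphi_2(\rho)\,J\wedge\bar X
+\varphi_3(\rho)\,I\wedge\bar X .$$
It is smooth, and equals $P$ for $\rho\ge4$. For $\rho>2$ it is
$(\varphi_2J+\varphi_3I)\wedge\bar X$, and the bracket of the two factors is a
multiple of $\bar X$. For $\rho<3$ and $x\ne0$ it is
$J\wedge(\varphi_2\bar X-\varphi_1I-\varphi_0|x|^{-2}I_U)$, and the two
factors commute. So $\Lambda$ is Poisson.

\smallskip
{\it The order of $\Lambda$.} At the origin $\Lambda\ne0$. For $0<\rho<2$ we
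have $\Lambda(d\rho,\cdot)=(\rho\varphi_1+\varphi_0/\rho)J$, so the order is
$\le1$. For $\rho>3$ we have $\Lambda(d\rho,\cdot)=\rho\varphi_3\bar X$. There
the order is at most that of $P=I\wedge\bar X$, which is $<k$ since $Z(P)=0$.

For $2\le\rho\le3$ the order is that of $J\wedge\bar X$. If $k=2$, this field
is $2J\wedge J'$, which has order $\le1$ off the origin. If $k\ge3$, the order
is at most that of $J\wedge P$, hence at most the sum of the orders of $J$ and
of
$$G=y\wedge\big(Y(y)+|x|^2y_1^{d-2}f_1\big),$$
the $\bigwedge^2W$-component of $P$. Where $x=0$ and $y\neq0$, both orders are
$\le1$, by (1) and (2) of Lemma \ref{Y}, so the sum is $<k$. At a point
$z^0=(x^0,y^0)$ with $x^0\ne0$, $J$ does not vanish. Moreover
$\partial_{z^0}G\ne0$, since its part linear in $x$ is
$2\langle x^0,x\rangle y_1^{d-2}\,y\wedge f_1$. So $G$ has order $<k$ at $z^0$.
\end{pf}

\section{Application: stability of compact leaves}\label{leaves}

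A submanifold meeting a pre-symplectic leaf $S$ of a Dirac manifold $(M,L)$
transversally, in complementary dimension, inherits a Poisson structure near
the intersection point. Up to isomorphism, its germ depends only on $S$
\cite{DW08}; this is the {\sl transverse Poisson structure}. Dufour and Wade
\cite{DW06} deduce from its stability that nearby structures have a leaf of
the same dimension, but that leaf need not be compact when $S$ is. Crainic and
Fernandes \cite{CF10} obtain diffeomorphic leaves from conditions on the first
jet along $S$. The uniqueness in Lemma \ref{graph} gives such a conclusion for
any order.

\begin{prop}
Let $S$ be a compact leaf of $(M,L)$ whose transverse Poisson structure has a
singularity of order $k$, with homogeneous part $P$. Suppose that $P$ is
translation-rigid and $Z(P)=0$. Then, given a neighborhood $\Omega$ of $S$,
every Dirac structure sufficiently $C^k$-close to $L$ has a leaf in $\Omega$
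which is diffeomorphic to $S$ and whose transverse structure has order $k$.
\end{prop}

\begin{pf}
Take a tubular neighborhood $E\to S$ with a fiber metric, and let
$\mathrm{Ver}$ be its vertical bundle. The condition
$L\cap(\mathrm{Ver}\oplus\mathrm{Ver}^\circ)=0$ holds along $S$. So it holds
on a closed disk bundle in $\Omega$, for $L$ and for all nearby $L'$. Under
this condition, the leaves of $L'$ are transverse to the fibers, and $L'$
induces a Poisson structure $\pi'_u$ on each fiber $E_u$. The value of
$\pi'_u$ at a point is a smooth function of the value of $L'$ there, and the
leaf through that point has dimension $\dim S+\mathrm{rank}\,\pi'_u$.

Fix $u_0\in S$ and trivialize $E$ isometrically near $u_0$. Let $P_0\simeq P$
be the homogeneous part of the structure induced by $L$ on $E_{u_0}$. Then
$(\pi'_u)_{[r]}$ is as close to $P_0$ as Lemma \ref{graph} requires, provided
$u$ is near $u_0$, $r$ is small, and $L'$ is close enough to $L$ for this $r$.
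By compactness, one $r$ and one neighborhood of $L$ serve for all $u$. Since
$Z(P)=0$, each $\pi'_u$ has exactly one singularity of order $k$ in the ball
of radius $r/4$. These points lie in the interior and form the image $\Gamma$
of a smooth section of $E$.

The leaf of $L'$ through a point of $\Gamma$ has dimension $\dim S$, so near
that point it is the image of a local section. Its transverse structure has
order $k$ at all of its points. By uniqueness it coincides locally with
$\Gamma$. Being connected and compact, $\Gamma$ is a whole leaf.
\end{pf}

\end{document}
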